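\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Fbe}{F_{\mathrm{be}}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[A Short Proof of Bose--Einstein Condensation]
{A Short Proof of Bose--Einstein Condensation for the Quantum Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Luo and Liu on isotropic measure solutions of the spatially homogeneous quantum Boltzmann equation with scattering degeneracy exponent $0\leq\eta<1$. The theorem states that, below the critical temperature, semi-strong relaxation to equilibrium implies condensation in finite time, convergence of the condensate mass, and strong convergence. We deduce it from an a priori estimate that holds for every conservative solution at every temperature: over any time interval of length one, the average mass with energy in $(0,\varepsilon]$ is at most $C\varepsilon^{(1-\eta)/5}$. Mass that stays near zero energy must therefore belong to the condensate. The estimate is obtained by testing the equation with the exponentials $e^{-px}$, for which the collision increment factorizes and all the necessary inequalities are pointwise.
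\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{The model and the condensation problem}
When a Bose gas is cooled below a critical temperature, a positive fraction of its particles settles in the state of lowest energy. This is Bose--Einstein condensation, predicted by Einstein on the basis of Bose's statistics \cite{Bose,Einstein}. In kinetic theory, a spatially homogeneous Bose gas is described by the equation of Nordheim \cite{Nordheim} and Uehling--Uhlenbeck \cite{UU},
\begin{equation}\label{eq:BN}
 \partial_tf=\int_{\mathbb R^3}\int_{\mathbb S^2}B(v-v_*,\omega)
 \bigl[f'f_*'(1+f)(1+f_*)-ff_*(1+f')(1+f_*')\bigr]\,d\omega\,dv_* .
\end{equation}
The symbols $f,f_*,f',f_*'$ stand for the particle density at the velocities $v$, $v_*$, $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. We consider kernels
\[
 B(v-v_*,\omega)=\frac{|(v-v_*)\cdot\omega|}{(4\pi)^2}\,
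 \Phi\bigl(|v-v'|,|v-v_*'|\bigr),
\]
where the choice $\Phi\equiv1$ gives hard spheres. An isotropic solution is a family of measures $F_t$ in the energy $x=|v|^2/2$, and a condensate is an atom of $F_t$ at $x=0$. The problem is to decide whether collisions create this atom whenever the temperature is subcritical.

Global measure solutions were constructed by Lu \cite{Lu04}. For hard spheres, Lu \cite{Lu13} proved condensation in finite time for data sufficiently concentrated near zero energy, and Escobedo and Vel\'azquez \cite{EV14,EV15} proved it at all subcritical temperatures. Cai and Lu \cite{CL19,CL26} allowed $\Phi$ to vanish at the origin in the following way.

\begin{assumption}[The scattering factor]\label{ass:Phi}
The function $\Phi$ is continuous and symmetric on $[0,\infty)^2$ and nondecreasing in each variable. There are constants $b_0\in(0,1)$ and $\eta\in[0,1)$ for which
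\begin{equation}\label{eq:Phi}
 b_0\min\{1,(r^2+\rho^2)^\eta\}\leq\Phi(r,\rho)\leq1,\qquad r,\rho\geq0.
\end{equation}
\end{assumption}

Cai and Lu obtained strong convergence to equilibrium for $\eta<1/4$ in \cite{CL19}. In \cite{CL26} they reached every $\eta<1$ under a concentration condition on the initial datum, and they showed that for sufficiently smooth $\Phi$ a corresponding upper bound with $\eta\geq1$ prevents the creation of an atom. Luo and Liu \cite{LL26a} then removed the concentration condition for all $\eta<1$; see also \cite{LL26b} for a related threshold in wave turbulence. The proof in \cite{LL26a} is by contradiction. It follows all small dyadic scales at once through a weighted functional that records how far the transfer of mass has progressed at each scale.

In this paper we prove the results of \cite{LL26a}, under the same hypotheses, by a shorter and direct argument. Assumption~\ref{ass:Phi} is in force throughout.

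\subsection{Basic concepts and notation}
Let $\mathcal B_1^+$ be the set of nonnegative Borel measures $F$ on $[0,\infty)$ with finite mass $N=\int dF$ and finite energy $E=\int x\,dF$. For $N,E>0$, the ratio of the temperature to the critical temperature is
\[
 \frac{\overline T}{\overline T_c}
 =\frac{(2\pi)^{1/3}\zeta(3/2)^{5/3}}{3\zeta(5/2)}\,\frac{E}{N^{5/3}},
\]
and the Bose--Einstein equilibrium with this mass and energy is
\begin{equation}\label{eq:Fbe}
 d\Fbe(x)=\frac{\sqrt x\,dx}{Ae^{x/\kappa}-1}+N_c\,\delta_0(dx),
 \qquad
 N_c=\Bigl(1-(\overline T/\overline T_c)^{3/5}\Bigr)_+N,
\end{equation}
with $A\geq1$ and $\kappa>0$ depending only on $N$ and $E$ \cite{Lu04,CL19}. Thus $N_c>0$ exactly when $\overline T/\overline T_c<1$. For a solution $(F_t)_{t\geq0}$, as defined in Section~\ref{sec:solutions}, we put
\[
 N_c(t)=F_t(\{0\}),\qquad c_0=\sqrt{NE}.
\]
\emph{Semi-strong} and \emph{strong} convergence refer, respectively, to
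\[
 \norm{\mu}_1^\circ=\int x\,d|\mu|(x)
 \qquad\text{and}\qquad
 \norm{\mu}_1=\int(1+x)\,d|\mu|(x).
\]
Integrals without limits are over $[0,\infty)$ in each variable. We write $y\wedge z=\min\{y,z\}$, and $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $N,E,b_0,\eta$.

\subsection{Main results}
The first two statements are Theorems~1.2 and~1.3 of \cite{LL26a}.

\begin{theorem}[Relaxation implies condensation]\label{thm:main}
Let $(F_t)_{t\geq0}$ be a conservative isotropic measure solution with $N,E>0$ and $\overline T/\overline T_c<1$. If $\norm{F_t-\Fbe}_1^\circ\to0$ as $t\to\infty$, then there is a finite $T\geq0$ with
\begin{equation}\label{eq:main-atom}
 N_c(t)\geq e^{-\sqrt{NE}\,(t-T)}N_c(T)>0\qquad\text{for all }t\geq T,
\end{equation}
and
\begin{equation}\label{eq:main-limit}
 N_c(t)\to N_c,\qquad\norm{F_t-\Fbe}_1\to0\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

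\begin{theorem}[Condensation for all subcritical data]\label{thm:data}
Let $F_0\in\mathcal B_1^+$ have $N,E>0$ and $\overline T/\overline T_c<1$, and let $\lambda\in(1/20,1/19)$. Then some conservative isotropic measure solution starting from $F_0$ satisfies
\begin{equation}\label{eq:relaxation}
 \norm{F_t-\Fbe}_1^\circ\leq C_\lambda(1+t)^{-\lambda/2},\qquad t\geq0,
\end{equation}
as well as \eqref{eq:main-atom}, for a finite $T$, and \eqref{eq:main-limit}.
\end{theorem}

We derive both from the next estimate, in which neither the temperature nor the long-time behavior plays a role. Note that the interval $(0,\varepsilon]$ excludes the condensate.

\begin{theorem}[Non-condensed mass near zero energy]\label{thm:apriori}
Every conservative isotropic measure solution with $N,E>0$ satisfies
\begin{equation}\label{eq:apriori}
 \int_t^{t+1}F_s((0,\varepsilon])\,ds\lesssim\varepsilon^{(1-\eta)/5},
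 \qquad t\geq0,\quad0<\varepsilon\leq1.
\end{equation}
\end{theorem}

\subsection{Strategy of the proof}
Semi-strong relaxation places mass at least $N_c-o(1)$ in $[0,\varepsilon]$ at large times. By \eqref{eq:apriori}, on average very little of it lies in $(0,\varepsilon]$, so the rest is at $0$. Since the atom cannot decay quickly, this gives Theorem~\ref{thm:main}.

To prove \eqref{eq:apriori} we use the Laplace transform $U_p(t)=\int e^{-px}\,dF_t(x)$. In a collision with energies $x+x_*=y+z$,
\begin{equation}\label{eq:factorization}
 e^{-px}+e^{-px_*}-e^{-py}-e^{-pz}
 =e^{-px}\bigl(1-e^{-p(y-x)}\bigr)\bigl(1-e^{-p(z-x)}\bigr).
\end{equation}
This identity leads to an explicit nonnegative lower bound for $U_p'+c_0U_p$. We then cut $(0,1]$ at the points $n^{-a}$, where $a=5/(1-\eta)$, and take $p=n^{a+1}$ for the $n$-th shell $S_n$. The lower bound becomes
\begin{equation}\label{eq:log-intro}
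 \frac d{dt}\log\bigl(U_p(t)+e^{-n}\bigr)+c_0\gtrsim n^5F_t(S_n)^2
\end{equation}
for large $n$. The logarithm stays in an interval of length $O(n)$. Hence the time average of $F_t(S_n)$ is $O(n^{-2})$, and it remains to sum over $n$.

Several ingredients come from earlier work. The mechanism behind \eqref{eq:log-intro} is due to Luo and Liu \cite[Proposition~4.2 and Lemma~5.3]{LL26a}: the quadratic term provides a seed, the cubic term amplifies it, and a logarithm measures the growth. They implement it with a truncated exponential on dyadic shells. The symmetrization of the cubic term goes back to \cite{Lu13,EV15}. Its version for monotone $\Phi$, the bound on the quadratic loss, the persistence of the atom, and the splitting of the total variation used in Lemma~\ref{lem:distance} can be found in \cite{CL19}. Time-integrated bounds on low-energy mass appear in \cite{EV15} and, for a quadratic equation of weak turbulence, in \cite{KV15}.

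The simplification has three sources. First, \eqref{eq:log-intro} is integrated for each shell separately. The resulting a priori estimate replaces the complete and incomplete scales, the multiscale functional and the contradiction argument of \cite{LL26a}. Second, pure exponentials require neither a truncation nor an enlarged class of test functions, and \eqref{eq:factorization} replaces the general lemmas on convex test functions that are quoted there. Third, the shells have width $O(1/p)$, so one pointwise bound handles the quadratic and cubic gains together, and the shells need not be subdivided. The only facts we quote in proving Theorems~\ref{thm:main} and~\ref{thm:apriori} are that the reduced kernel is symmetric and that the collision integrals converge.

\subsection{Organization of the paper}
Section~\ref{sec:model} recalls the weak formulation and proves three bounds on the kernel. Section~\ref{sec:collision} contains the inequality for the Laplace transform. Theorem~\ref{thm:apriori} is proved in Section~\ref{sec:shell}, and Theorems~\ref{thm:main} and~\ref{thm:data} in Section~\ref{sec:condensation}.

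\section{Isotropic weak formulation and relaxation}\label{sec:model}

\subsection{The reduced kernel}
We use the formulation of \cite{CL19,CL26,LL26a}. For $x,y,z\geq0$ let $x_*=(y+z-x)_+$. If $x_*xyz>0$, put
\begin{equation}\label{eq:W}
 W(x,y,z)=\frac1{4\pi\sqrt{xyz}}\int_{I}\int_0^{2\pi}
 \Phi(\sqrt2\,\sigma,\sqrt2\,Y_*)\,d\theta\,d\sigma,
\end{equation}
where
\begin{gather}
 I=\bigl[\,|\sqrt x-\sqrt y|,\ \sqrt x+\sqrt y\,\bigr]\cap
   \bigl[\,|\sqrt{x_*}-\sqrt z|,\ \sqrt{x_*}+\sqrt z\,\bigr],\label{eq:I}\\
 Y_*=\Bigl|\sqrt{(z-u)_+}+e^{\mathrm i\theta}\sqrt{(x-u)_+}\Bigr|,
 \qquad u=\frac{(x-y+\sigma^2)^2}{4\sigma^2}.\label{eq:Y}
\end{gather}
If $x_*xyz=0$, then $W=0$ except for the values
\begin{equation}\label{eq:W-boundary}
 \begin{aligned}
 W(0,y,z)&=\frac{\Phi(\sqrt{2y},\sqrt{2z})}{\sqrt{yz}},&&y,z>0,\\
 W(x,0,z)=W(x,z,0)&=\frac{\Phi(\sqrt{2x},\sqrt{2(z-x)})}{\sqrt{xz}},&&0<x\leq z.
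 \end{aligned}
\end{equation}
In particular $W\geq0$, and $W=0$ for $x>y+z$. Because $\Phi$ is symmetric, the particles with energies $y$ and $z$ may be exchanged \cite[Lemma~6.3]{CL19}:
\begin{equation}\label{eq:symmetry}
 W(x,y,z)=W(x,z,y),\qquad x,y,z\geq0.
\end{equation}

\begin{lemma}[Bounds on $W$]\label{lem:W}
The kernel has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\leq y<x<z$, then $W(x,y,z)\leq1/\sqrt{xz}$.
\item If $0\leq x<y\leq z$, then $W(y,x,z)\leq W(x,y,z)$.
\item If $0<\varepsilon\leq1$, $x\in[0,\varepsilon/8]$ and $y,z\in[\varepsilon/2,\varepsilon]$, then $W(x,y,z)\geq\frac14b_0\varepsilon^{\eta-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
When one of $x,y,z$ is zero, the claims follow from \eqref{eq:W-boundary} and Assumption~\ref{ass:Phi}. Suppose that all three are positive. For each of the two intervals in \eqref{eq:I}, the product of the endpoints is $|x-y|=|x_*-z|$. The intervals are therefore nested, and $I$ is the shorter one. Its length is $2\min\{\sqrt x,\sqrt y,\sqrt z,\sqrt{x_*}\}$.

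In (i), we have $|I|\leq2\sqrt y$ and $\Phi\leq1$, which gives the claim. In (iii), we have $|I|=2\sqrt x$, and $\sqrt2\,\sigma\geq\sqrt{2y}-\sqrt{2x}\geq\sqrt\varepsilon/2$ on $I$. By \eqref{eq:Phi}, $W\geq b_0(\varepsilon/4)^\eta/\sqrt{yz}\geq\frac14b_0\varepsilon^{\eta-1}$.

In (ii), $x$ is the smallest of the four energies for both triples $(x,y,z)$ and $(y,x,z)$, so $I=[\sqrt y-\sqrt x,\sqrt y+\sqrt x]$ for both. Exchanging $x$ and $y$ turns $u$ into $u+y-x$. Hence it turns $Y_*=|P+e^{\mathrm i\theta}R|$ into $|Q+e^{\mathrm i\theta}R|$, where
\[
 P=\sqrt{(z-u)_+}\ \geq\ Q=\sqrt{(x+z-y-u)_+}\ \geq\ R=\sqrt{(x-u)_+}.
\]
Now $|P+e^{\mathrm i\theta}R|^2-|Q+e^{\mathrm i\theta}R|^2=(P-Q)(P+Q+2R\cos\theta)\geq0$, and $\Phi$ is nondecreasing.
\end{proof}

\subsection{Measure solutions}\label{sec:solutions}
Let $C_b^2$ consist of the $C^2$ functions on $[0,\infty)$ that are bounded together with their first two derivatives. For $\varphi\in C_b^2$ put
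\begin{align*}
 \mathcal K[\varphi](x,y,z)&=W(x,y,z)\bigl(\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z)\bigr),\\
 \mathcal J[\varphi](y,z)&=\frac12\int_0^{y+z}\mathcal K[\varphi](x,y,z)\sqrt x\,dx.
\end{align*}
A family $(F_t)_{t\geq0}\subset\mathcal B_1^+$ with constant mass and energy is a \emph{conservative isotropic measure solution} of \eqref{eq:BN} if, for each $\varphi\in C_b^2$, the function $t\mapsto\int\varphi\,dF_t$ is $C^1$ on $[0,\infty)$ and
\begin{equation}\label{eq:weak}
 \frac d{dt}\int\varphi\,dF_t
 =\iint\mathcal J[\varphi]\,dF_t^{\otimes2}+\iiint\mathcal K[\varphi]\,dF_t^{\otimes3}.
\end{equation}
The integrals converge absolutely, since $\mathcal K[\varphi]$ and $\mathcal J[\varphi]/(1+\sqrt y+\sqrt z)$ are bounded and continuous \cite[Remark~1.3]{CL19}. The mass that $F_t$ gives to a fixed interval is a Borel function of $t$, because the indicator of an interval is a bounded pointwise limit of functions in $C_b^2$.

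\subsection{Semi-strong relaxation}
As in \cite{LL26a}, the following result serves only to pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:data}.

\begin{proposition}[{Cai--Lu \cite[Lemma~2.1 and Theorem~2.2]{CL26}}]\label{prop:CL}
For every $F_0\in\mathcal B_1^+$ with $N,E>0$ and every $\lambda\in(1/20,1/19)$, some conservative isotropic measure solution starting from $F_0$ satisfies \eqref{eq:relaxation}, with $C_\lambda$ depending only on $N,E,b_0,\eta,\lambda$.
\end{proposition}

\section{Collision estimate for the Laplace transform}\label{sec:collision}

From now on $(F_t)_{t\geq0}$ is a conservative isotropic measure solution with $N,E>0$. For $p>0$, let
\[
 U_p(t)=\int e^{-px}\,dF_t(x)\in[0,N],
\]
and define the nonnegative function
\begin{equation}\label{eq:G}
 G_p(x,y,z)=\mathbf 1_{\{x<y\wedge z\}}\,W(x,y,z)\,
 e^{-px}e^{-p|y-z|}\bigl(1-e^{-p((y\wedge z)-x)}\bigr)^2 .
\end{equation}
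It bounds the gain in both collision terms from below.

\begin{proposition}[Growth of the Laplace transform]\label{prop:Laplace}
For $p>0$ and $t\geq0$,
\begin{equation}\label{eq:Laplace}
 U_p'(t)+c_0U_p(t)\geq
 \iiint G_p(x,y,z)\,\Bigl(dF_t(x)+\tfrac12\sqrt x\,dx\Bigr)\,dF_t(y)\,dF_t(z).
\end{equation}
Consequently,
\begin{equation}\label{eq:persistence}
 N_c(t)\geq e^{-c_0(t-s)}N_c(s),\qquad0\leq s\leq t.
\end{equation}
\end{proposition}

\begin{proof}
Take $\varphi(x)=e^{-px}$ in \eqref{eq:weak}, and abbreviate $K=\mathcal K[\varphi]$, $J=\mathcal J[\varphi]$, $G=G_p$. All three are symmetric in $y,z$ by \eqref{eq:symmetry}. Since $W=0$ for $x>y+z$, the identity \eqref{eq:factorization} gives
\[
 K(x,y,z)=W(x,y,z)\,e^{-px}\bigl(1-e^{-p(y-x)}\bigr)\bigl(1-e^{-p(z-x)}\bigr)
\]
everywhere. Thus $K\geq0$ unless its first argument lies strictly between the other two.

\step{Step 1: The cubic term.}
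Let $x\leq y\leq z$, $\alpha=e^{-p(y-x)}$ and $\beta=e^{-p(z-y)}$. Then
\begin{align*}
 K(x,y,z)&=W(x,y,z)\,e^{-px}(1-\alpha)(1-\alpha\beta),\\
 K(y,x,z)&=-W(y,x,z)\,e^{-px}(1-\alpha)(1-\beta)\leq0.
\end{align*}
We add these and use Lemma~\ref{lem:W}(ii), noting that both terms vanish if $x=y$:
\begin{equation}\label{eq:pair}
 K(x,y,z)+K(y,x,z)\geq W(x,y,z)\,e^{-px}\beta(1-\alpha)^2=G(x,y,z).
\end{equation}
Moreover $K(z,x,y)\geq0$ and $G(y,x,z)=G(z,x,y)=0$, so
\[
 K(x,y,z)+K(y,x,z)+K(z,x,y)\geq G(x,y,z)+G(y,x,z)+G(z,x,y).
\]
Both sides are invariant under all permutations of $x,y,z$, so this inequality holds on $[0,\infty)^3$. Integrating it and dividing by three, we get
\begin{equation}\label{eq:cubic}
 \iiint K\,dF_t^{\otimes3}\geq\iiint G\,dF_t^{\otimes3}.
\end{equation}

\step{Step 2: The quadratic term.}
Let $y\leq z$. If $x\leq y$, then $K(x,y,z)\geq G(x,y,z)$ by \eqref{eq:pair}, since $K(y,x,z)\leq0$. If $x\geq z$, then $K\geq0=G$. If $y<x<z$, then $G=0$ and $\varphi(x)\geq\varphi(z)$, so Lemma~\ref{lem:W}(i) gives $K\sqrt x\geq-e^{-py}/\sqrt z$. This last range has length at most $z$. Therefore
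\[
 J(y,z)\geq\frac12\int G(x,y,z)\sqrt x\,dx-\frac12\bigl(e^{-py}\sqrt z+e^{-pz}\sqrt y\bigr),
\]
and by symmetry the same holds for $y>z$. Since $\int\sqrt z\,dF_t(z)\leq c_0$ by Cauchy--Schwarz, the term subtracted here has integral at most $c_0U_p(t)$ with respect to $F_t^{\otimes2}$. Together with \eqref{eq:weak} and \eqref{eq:cubic}, this proves \eqref{eq:Laplace}.

In particular, $e^{c_0t}U_p(t)$ is nondecreasing. As $p\to\infty$, $U_p(t)\to N_c(t)$ by dominated convergence, and \eqref{eq:persistence} follows.
\end{proof}

\section{Time-averaged estimate for low-energy mass}\label{sec:shell}

We apply \eqref{eq:Laplace} with $y$ and $z$ in a shell whose width is $O(1/p)$ and whose distance from the origin is much larger than $1/p$. Put
\[
 a=\frac5{1-\eta},\qquad\varepsilon_n=n^{-a},\qquad
 S_n=(\varepsilon_{n+1},\varepsilon_n],\qquad n\geq1.
\]

\begin{lemma}[Mass of one shell]\label{lem:shell}
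For all $n\geq1$ and $t\geq0$,
\[
 \int_t^{t+1}F_s(S_n)\,ds\lesssim n^{-2}.
\]
\end{lemma}

\begin{proof}
Let $p=n^{a+1}=n/\varepsilon_n$. Since $F_s(S_n)\leq N$, we may assume that $n$ is so large, depending on $N$ and $\eta$, that
\begin{equation}\label{eq:large-n}
 n\geq8,\qquad\varepsilon_{n+1}\geq\frac{\varepsilon_n}2,\qquad
 \frac{p^{-3/2}}{3e}\geq Ne^{-n/8}+e^{-n}.
\end{equation}
The last condition holds for large $n$ because $p$ is a fixed power of $n$.

Let $x\in[0,\varepsilon_n/8]$ and $y,z\in S_n$. Then $p|y-z|\leq p(\varepsilon_n-\varepsilon_{n+1})\leq a$ and $p((y\wedge z)-x)\geq3n/8\geq3$. By \eqref{eq:G} and Lemma~\ref{lem:W}(iii),
\[
 G_p(x,y,z)\gtrsim\varepsilon_n^{\eta-1}e^{-px}=n^5e^{-px}.
\]
Next, $e^{-px}\leq e^{-n/8}$ for $x>\varepsilon_n/8$, while $e^{-px}\geq e^{-1}$ on $[0,1/p]\subset[0,\varepsilon_n/8]$. Hence, by \eqref{eq:large-n},
\[
 \int_{[0,\varepsilon_n/8]}e^{-px}\Bigl(dF_s(x)+\tfrac12\sqrt x\,dx\Bigr)
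 \geq U_p(s)-Ne^{-n/8}+\frac{p^{-3/2}}{3e}\geq U_p(s)+e^{-n}.
\]
Restricting the integral in \eqref{eq:Laplace} to $[0,\varepsilon_n/8]\times S_n\times S_n$ now gives
\[
 U_p'(s)+c_0U_p(s)\gtrsim n^5F_s(S_n)^2\bigl(U_p(s)+e^{-n}\bigr).
\]
We divide by $U_p(s)+e^{-n}$ and integrate over $[t,t+1]$. As $0\leq U_p\leq N$,
\[
 n^5\int_t^{t+1}F_s(S_n)^2\,ds\lesssim\log\frac{N+e^{-n}}{e^{-n}}+c_0\lesssim n.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Choose $j\geq1$ with $\varepsilon\in S_j$. The shells $S_n$ with $n\geq j$ cover $(0,\varepsilon]$, so
\[
 \int_t^{t+1}F_s((0,\varepsilon])\,ds
 \lesssim\sum_{n\geq j}n^{-2}\lesssim\frac1{j+1}\leq\varepsilon^{1/a}.\qedhere
\]
\end{proof}

\section{Finite-time condensation and strong convergence}\label{sec:condensation}

It remains to pass from time averages to individual times, which is done with \eqref{eq:persistence}. For $t\geq1$, put
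\[
 D(t)=\sup_{t-1\leq s\leq t}\norm{F_s-\Fbe}_1^\circ.
\]

\begin{lemma}[Distance to equilibrium]\label{lem:distance}
For $t\geq1$ and $\varepsilon,h\in(0,1]$,
\begin{equation}\label{eq:distance}
 \norm{F_t-\Fbe}_1\lesssim
 \frac{D(t)}\varepsilon+\sqrt\varepsilon+h+\frac1h\int_{t-h}^tF_s((0,\varepsilon])\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $s\in[t-h,t]$. We have $|F_s-\Fbe|((\varepsilon,\infty))\leq D(t)/\varepsilon$, and the two measures have equal mass. Hence
\[
 N_c(s)+F_s((0,\varepsilon])\geq\Fbe([0,\varepsilon])-\frac{D(t)}\varepsilon
 \geq N_c-\frac{D(t)}\varepsilon .
\]
By \eqref{eq:persistence}, $N_c(t)\geq N_c(s)-c_0Nh$. Combining these inequalities and averaging in $s$ gives
\begin{equation}\label{eq:deficit}
 \bigl(N_c-N_c(t)\bigr)_+\leq
 \frac{D(t)}\varepsilon+c_0Nh+\frac1h\int_{t-h}^tF_s((0,\varepsilon])\,ds.
\end{equation}
The signed measure $\mu=\Fbe-F_t$ has total mass zero, so $\norm{\mu}_1\leq2\mu^+([0,\infty))+D(t)$, where $\mu^+$ is its positive part. The value $\mu^+(\{0\})$ is the left side of \eqref{eq:deficit}. Finally, $\mu^+((\varepsilon,\infty))\leq D(t)/\varepsilon$, and $\mu^+((0,\varepsilon])\leq\Fbe((0,\varepsilon])\leq2\kappa\sqrt\varepsilon$ because $Ae^{x/\kappa}-1\geq x/\kappa$ in \eqref{eq:Fbe}.
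\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis $D(t)\to0$. Lemma~\ref{lem:distance} and Theorem~\ref{thm:apriori} give
\[
 \limsup_{t\to\infty}\norm{F_t-\Fbe}_1\lesssim
 \sqrt\varepsilon+h+\frac{\varepsilon^{(1-\eta)/5}}h,\qquad\varepsilon,h\in(0,1].
\]
Letting $\varepsilon\to0$ and then $h\to0$ proves strong convergence. Since $|N_c(t)-N_c|\leq\norm{F_t-\Fbe}_1$, we obtain \eqref{eq:main-limit}. As $N_c>0$, there is a finite $T$ with $N_c(T)>0$, and \eqref{eq:main-atom} is \eqref{eq:persistence} with $s=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Apply Theorem~\ref{thm:main} to the solution given by Proposition~\ref{prop:CL}.
\end{proof}

\begin{remark}[Rate of convergence]
The same inequalities show that the solution of Proposition~\ref{prop:CL} with $\overline T/\overline T_c<1$ satisfies
\begin{equation}\label{eq:rate}
 \norm{F_t-\Fbe}_1\leq C(1+t)^{-\frac{(1-\eta)\lambda}{2(4-\eta)}},\qquad t\geq0,
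\end{equation}
with $C$ depending only on $N,E,b_0,\eta,\lambda$. This is the rate proved in \cite{CL19} for $\eta<1/4$ and in \cite{CL26} under the concentration condition.

Indeed, \eqref{eq:relaxation}, \eqref{eq:apriori} and \eqref{eq:distance} give a time $t_1$, depending on the same parameters, such that $N_c(s)\geq N_c/2$ for $s\geq t_1$. For such $s$ and $0<\varepsilon\leq1$, take $p=1/\varepsilon$ in \eqref{eq:Laplace} and keep only $x=0$ and $y,z\in(\varepsilon/2,\varepsilon]$. Lemma~\ref{lem:W}(iii) yields
\[
 U_p'(s)+c_0U_p(s)\gtrsim\varepsilon^{\eta-1}F_s((\varepsilon/2,\varepsilon])^2.
\]
Integrate over $[t-h,t]$ with $t\geq t_1+1$, apply Cauchy--Schwarz, and sum over $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. The last term of \eqref{eq:distance} is then $\lesssim h^{-1/2}\varepsilon^{(1-\eta)/2}$. The choices $h=\varepsilon^{(1-\eta)/3}$ and $\varepsilon=(1+t)^{-3\lambda/(2(4-\eta))}$ give \eqref{eq:rate} for $t\geq t_1+1$. For earlier times, $\norm{F_t-\Fbe}_1\leq2(N+E)$ suffices.
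\end{remark}

\end{document}
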